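\documentclass{amsart}
\usepackage{amssymb, tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SSS}{\mathcal S^A}
\newcommand{\MM}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}[1]{\langle #1 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Irreducibility from the Kauffman bracket]
{Irreducibility of the\\ Witten-Reshetikhin-Turaev representation\\
from the Kauffman bracket alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon and Wong proved that the skein algebra of a closed surface acts
irreducibly on the Witten-Reshetikhin-Turaev space of that surface, and that
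the classical shadow of this action is trivial. We give a short proof, valid
for every primitive $2N$--root of unity, whose only diagrammatic computation
is the resolution of two crossings in an annulus.
\end{abstract}
\maketitle

Let $A$ be a primitive $2N$--root of unity. The topological quantum field
theory of Witten \cite{Witten} and Reshetikhin-Turaev \cite{RT}, in the form
that Blanchet, Habegger, Masbaum and Vogel \cite{BHMVTQFT} derived from the
Kauffman bracket \cite{Kauffman}, attaches to a surface $S$ a vector space
$V_S$ on which the skein algebra $\SSS(S)$ acts. This note gives an elementary
proof of the following result of Bonahon and Wong.

\begin{thm}[\cite{BW}]
\label{thm:IrredIntro}
The representation $\rho\colon \SSS(S) \to \End(V_S)$ is irreducible, for
every connected closed oriented surface $S$, every $N\geq 1$ and every
primitive $2N$--root of unity $A$.
\end{thm}

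The proof in \cite{BW} builds on work of Roberts \cite{RobertsIrred}. It uses
the bases of $V_S$ given by weighted trivalent graphs, and lowers the weights
by an induction with five cases that depends on the non-vanishing of certain
$6j$--symbols. For $N$ even, Koberda and Santharoubane \cite[\S 3]{KS} show
that $\rho$ is surjective, also in the presence of colored points, by
comparing orthogonal graph bases for $S$ and for a doubled surface. Again for
$N$ even, March\'e \cite[\S 3]{Marche} determines both the image and the
kernel of $\rho$, using Jones-Wenzl idempotents, graph bases and the
evaluation of theta graphs. See Gelca-Uribe \cite{GU} for the quantum group
setting. One can also identify $\End(V_S)$ with the space attached to
$(-S)\sqcup S$, and quote from \cite[Prop.~1.9]{BHMVTQFT} that this space is
spanned by links in $S\times[0,1]$. That deduction is brief, but it leaves the
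work to the surgery theory of \cite{BHMVTQFT}, for a manifold with
disconnected boundary.

We start instead from the usual description of $V_S$ by the Kauffman bracket
$\br{\ }$ and a Heegaard splitting of $S^3$, and prove everything else
directly. The argument uses no Jones-Wenzl idempotent, basis of $V_S$,
recoupling formula, Hermitian form, surgery or gluing axiom, and it does not
distinguish between even and odd $N$. It consists in exhibiting a skein
$\Omega\in\SSS(S)$ such that
$$
\br{b\,\Omega\, a} = \br b\,\br a \qquad\text{for all } a,b\in \SSS(S),
$$
from which irreducibility follows in three lines.

The skein $\Omega$ is not new. It is Roberts's chain-mail
\cite{RobertsChain} for the standard Heegaard diagram of $S^3$, and it is
built from the polynomial $\omega$ of \cite{LickorishMethod, BHMV3man}. The
property of $\omega$ that we need is the classical one, that strands can slide
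over it. This is usually proved with Jones-Wenzl idempotents
\cite{LickorishMethod, LickorishBook}; see also \cite{CK}. We obtain it from
the single identity (\ref{eq:Key}) below, which we have not seen used for this
purpose. The idea of working with polynomials and the Hopf link in place of
idempotents goes back to \cite{BHMV3man}, and closely related computations in
an annulus with two marked points were made by L\^e \cite[\S 4]{Le}.

The same description of $V_S$ reduces the second theorem of \cite{BW} to the
bracket of an unknot.

\begin{thm}[\cite{BW}]
\label{thm:ShadowIntro}
For $N$ odd, the classical shadow of $\rho$ is the character of the trivial
homomorphism $\pi_1(S)\to\SL(\C)$.
\end{thm}

\section{Skein modules and the Kauffman bracket}

Set $\delta=-A^2-A^{-2}$. The \emph{skein module} $\SSS(M)$ of an oriented
3--manifold $M$ is spanned over $\C$ by the isotopy classes of framed links in
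$M$, subject to Kauffman's relations: a crossing is the sum of its two
smoothings with coefficients $A$ and $A^{-1}$, and a trivial circle can be
traded for a factor $\delta$. The \emph{Kauffman bracket} is the isomorphism
$\br{\ }\colon\SSS(S^3)\to\C$ with $\br\varnothing=1$. For an oriented surface
$S$, stacking makes $\SSS(S)=\SSS(S\times[0,1])$ an algebra, which is spanned
by diagrams without crossings. For an annulus this algebra is $\C[z]$, where
$z$ is the core. If $K$ is a framed knot and $f$ is a polynomial, $K^f$ denotes
the skein obtained from $f$ by replacing each $z^k$ with $k$ parallel copies
of $K$.

The Chebyshev polynomials $S_n$, defined by $S_{-1}=0$, $S_0=1$ and
$zS_n=S_{n+1}+S_{n-1}$, form a basis of $\C[z]$ for $n\geq0$ and satisfy
\begin{equation}
\label{eq:Cheb}
(s-s^{-1})\,S_n(s+s^{-1})=s^{n+1}-s^{-n-1}.
\end{equation}
We write $\Delta_n=S_n(\delta)$ and $\lambda_n=-A^{2n+2}-A^{-2n-2}$.

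Let $R$ be a planar annulus with two points $p$, $q$ marked on its outer
boundary, and let $\MM$ be the skein module of tangle diagrams in $R$ with
endpoints $p$ and $q$. It contains the two simple arcs $\alpha_0$ and
$\alpha_1$ that pass on either side of the hole. We consider two linear
operators on $\MM$, shown in Figure~\ref{fig:Annulus}. The operator $x$ adds a
circle along the inner boundary of $R$. The operator $y$ adds a circle along
the outer boundary, passing over the strand that ends at $p$ and under the
strand that ends at $q$. They act in disjoint collars, and therefore commute.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1.05]
\foreach \i in {0,1,2,3}{
  \draw[gray] (2.7*\i,0) circle (1);
  \fill[gray] (2.7*\i,0) circle (.11);
  \node[above] at (2.7*\i,1) {$p$};
  \node[below] at (2.7*\i,-1) {$q$};}
\draw[thick] (0,1)--(0,.65) to[out=-90,in=90] (-.5,0)
  to[out=-90,in=90] (0,-.65)--(0,-1);
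\node at (0,-1.7) {$\alpha_0$};
\begin{scope}[xshift=2.7cm]
\draw[thick] (0,1)--(0,.65) to[out=-90,in=90] (.5,0)
  to[out=-90,in=90] (0,-.65)--(0,-1);
\node at (0,-1.7) {$\alpha_1$};
\end{scope}
\begin{scope}[xshift=5.4cm]
\draw[thick] (0,1)--(0,.65) to[out=-90,in=90] (-.5,0)
  to[out=-90,in=90] (0,-.65)--(0,-1);
\draw[thick] (0,0) circle (.24);
\node at (0,-1.7) {$x\alpha_0$};
\end{scope}
\begin{scope}[xshift=8.1cm]
\draw[thick] (0,1)--(0,.88);
\draw[thick] (0,.72)--(0,.65) to[out=-90,in=90] (-.5,0)
  to[out=-90,in=90] (0,-.65)--(0,-1);
\draw[thick] (-82:.8) arc (-82:262:.8);
\node at (0,-1.7) {$y\alpha_0$};
\end{scope}
\end{tikzpicture}
\caption{Two arcs and two operators}
\label{fig:Annulus}
\end{figure}

\begin{lem}
\label{lem:Clasp}
For a suitable numbering of the two arcs,
$$
y\alpha_0=A^{-2}x\alpha_0+(1-A^4)\alpha_1
\quad\text{and}\quad
y\alpha_1=A^{2}x\alpha_1+(1-A^{-4})\alpha_0 .
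$$
\end{lem}

\begin{proof}
The two crossings of $y\alpha_i$ cut the added circle into two halves, one
parallel to $\alpha_0$ and one parallel to $\alpha_1$. Smoothing a crossing
connects the nearby endpoint $p$ or $q$ to one of these halves. Since the
circle goes over at one crossing and under at the other, the smoothings with
coefficient $A^{-1}$ select the same half at both crossings. Number the arcs
so that this half is parallel to $\alpha_0$. The four states then give
\begin{align*}
y\alpha_0&=A^{-2}x\alpha_0+\alpha_1+\alpha_1+A^2\delta\,\alpha_1,\\
y\alpha_1&=A^{-2}\delta\,\alpha_0+\alpha_0+\alpha_0+A^2x\alpha_1.\qedhere
\end{align*}
\end{proof}

The next formula is classical; compare \cite[Lemma~14.2]{LickorishBook}. For
completeness, we deduce it from Lemma~\ref{lem:Clasp}.

\begin{lem}
\label{lem:Hopf}
If $U\cup U'\subset S^3$ is a Hopf link with both framings $0$, then
$\br{U^f\cup U'^{\,S_n}}=f(\lambda_n)\Delta_n$ for every polynomial $f$ and
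every $n\geq0$.
\end{lem}

\begin{proof}
Let $x$ act on $\C[s^{\pm1}]$ as multiplication by $z=s+s^{-1}$. This makes
$\C[s^{\pm1}]$ a free $\C[x]$--module with basis $1$, $s$, so there is a
$\C[x]$--linear map $\Psi\colon\C[s^{\pm1}]\to\MM$ with $\Psi(1)=\alpha_0$ and
$\Psi(s)=-A^2\alpha_1$. Lemma~\ref{lem:Clasp} says that
$y\Psi(h)=\Psi\bigl((A^2s+A^{-2}s^{-1})h\bigr)$ for $h=1$ and $h=s$, hence for
all $h$.

Let $\cl\colon\MM\to\C[z]$ join $p$ to $q$ by an outermost arc parallel to
$\alpha_0$, so that $\cl\alpha_0=\delta$ and $\cl\alpha_1=z$. Then
$$
\cl\Psi(h)=\frac{G(s^{-1})-G(s)}{s-s^{-1}},
\quad\text{where } G(s)=(A^2s-A^{-2}s^{-1})\,h(s),
$$
because both sides are $\C[x]$--linear and agree for $h=1$ and $h=s$. For
$h=S_n(A^2s+A^{-2}s^{-1})$, formula (\ref{eq:Cheb}) gives
$G(s)=(A^2s)^{n+1}-(A^2s)^{-n-1}$, and therefore
$\cl\bigl(S_n(y)\alpha_0\bigr)=\lambda_nS_n(z)$. The left-hand side is
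$S_n(z)$ encircled by a meridian. Each copy of $U$ can thus be removed at the
cost of a factor $\lambda_n$, and what remains is
$\br{U'^{\,S_n}}=\Delta_n$.
\end{proof}

\section{The Witten-Reshetikhin-Turaev space of a Heegaard surface}
\label{sec:Model}

Let $S$ be a connected closed oriented surface of genus $g$. Embed it as the
standard Heegaard surface of the sphere, so that
$$
S^3=H'\cup\bigl(S\times[0,1]\bigr)\cup H
$$
for two handlebodies $H'$ and $H$. In a product $ba\in\SSS(S)$, we place $b$
on the side of $H'$ and $a$ on the side of $H$. Every $a\in\SSS(S)$ now has a
bracket $\br a\in\C$. The \emph{Witten-Reshetikhin-Turaev space} is the
quotient
\begin{equation}
\label{eq:Model}
V_S=\SSS(S)\big/\bigl\{a \,;\ \br{ba}=0\text{ for all }b\in\SSS(S)\bigr\}
\end{equation}
of the skein algebra by a left ideal, and $\rho$ is the action by left
multiplication. We write $[a]\in V_S$ for the class of $a$. The bracket
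descends to a linear form on $V_S$. In particular the \emph{vacuum}
$[\varnothing]$ is non-zero.

\begin{rem}
This is the standard handlebody description of the space $V_S$ of the
topological quantum field theory; compare \cite{LickorishHandle}. Indeed, for
the pair $H$, $H'$, \cite[Prop.~1.9]{BHMVTQFT} identifies that space with the
quotient of $\SSS(H)$ by the skeins whose union with every link of $H'$ has
bracket $0$, and $\SSS(S)$ acts by gluing a collar to $H$. Since links in $H$
or $H'$ can be pushed off a spine and into $S\times[0,1]$, this quotient is
(\ref{eq:Model}).

This identification of the object under study is our only reference to the
topological quantum field theory. It does not by itself imply irreducibility.
For instance, recipe (\ref{eq:Model}) applied to the algebra $\C\times\C$ and
the form $(u,v)\mapsto u+v$ gives the regular representation, which is
reducible.
\end{rem}

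Let $C_1,\dots,C_g$ and $C_1',\dots,C_g'$ be the curves of the standard
Heegaard diagram, framed by $S$, where the $C_i$ bound disks in $H$ and the
$C_i'$ bound disks in $H'$. We will use two features of this picture. First,
after an isotopy of $S^3$, the handlebody $H'$ is a thickened planar disk with
$g$ holes and the $C_i$ are the rims of the holes; the same holds for $H$ and
the $C_i'$. Second, pushing the $C_i$ towards $H'$ and the $C_i'$ towards $H$
gives a split union of $g$ Hopf links with all framings $0$.

\section{A rank one operator, and irreducibility}

\begin{thm}
\label{thm:Irred}
There is an element $\Omega\in\SSS(S)$ such that
$\br{b\,\Omega\,a}=\br b\,\br a$ for all $a$, $b\in\SSS(S)$. As a consequence,
$\rho\colon\SSS(S)\to\End(V_S)$ is irreducible.
\end{thm}

\begin{proof}
We begin with the consequence. By (\ref{eq:Model}), the identity means that
$\rho(\Omega)[a]=\br a\,[\varnothing]$ for every $a$. If $[a]\neq0$, there is
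a skein $b$ with $\br{ba}=1$, and then $\rho(c\,\Omega\,b)[a]=[c]$ for every
$c\in\SSS(S)$. Every non-zero vector therefore generates $V_S$.

We now construct $\Omega$. Assume that $A^4\neq1$, namely that $N\geq3$; the
two remaining values of $N$ are treated at the end. Let $m\geq2$ be the order
of $A^4$, and set
$$
P=S_{m-1},\qquad \omega=\sum_{n=0}^{m-2}\Delta_nS_n .
$$
Taking $s=-A^2$ and $s=-A^{2n+2}$ in (\ref{eq:Cheb}) shows that
\begin{equation}
\label{eq:Roots}
\Delta_n=0\ \text{ if $m$ divides $n+1$},\qquad
P(\lambda_n)=0\ \text{ otherwise}.
\end{equation}
The recurrence relation gives $P(-2)=(-1)^{m-1}m\neq0$. It also gives
$$
(z-\delta)\Delta_nS_n=(\Delta_nS_{n+1}-\Delta_{n+1}S_n)
-(\Delta_{n-1}S_n-\Delta_nS_{n-1}),
$$
and since $\Delta_{m-1}=0$ these terms add up to
\begin{equation}
\label{eq:Omega}
(z-\delta)\,\omega=\Delta_{m-2}\,P .
\end{equation}

\begin{lem}
\label{lem:Vanish}
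If $U\subset S^3$ is an unknot with framing $0$, then $\br{U^P\cup L}=0$ for
every framed link $L$ disjoint from $U$.
\end{lem}

\begin{proof}
The exterior of $U$ is a solid torus, with core $U'$. In its skein module, $L$
is a linear combination of the $U'^{\,S_n}$. By Lemma~\ref{lem:Hopf} and
(\ref{eq:Roots}), each of these contributes $P(\lambda_n)\Delta_n=0$.
\end{proof}

The next lemma is the sliding property of $\omega$, and the main step of the
proof.

\begin{lem}
\label{lem:Slide}
Consider the thickened planar annulus $R\times[0,1]\subset S^3$, and fix a
framed tangle outside of it with endpoints $p$ and $q$, possibly with closed
components. For $\xi\in\MM$, let $F(\xi)$ be the bracket of the union of $\xi$
with this tangle. Then
$$
F\bigl(\omega(x)\alpha_0\bigr)=F\bigl(\omega(x)\alpha_1\bigr).
$$
\end{lem}

\begin{proof}
The circles added by $x^k$ are $k$ parallel copies of an unknot with framing
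$0$, and so are the circles added by $y^k$. By Lemma~\ref{lem:Vanish}, the
form $F$ vanishes on the images of both $P(x)$ and $P(y)$.

Subtracting the two relations of Lemma~\ref{lem:Clasp} gives
\begin{equation}
\label{eq:Key}
(y+2)(\alpha_1-\alpha_0)=(x-\delta)(A^2\alpha_1-A^{-2}\alpha_0).
\end{equation}
Set $\xi=\omega(x)(\alpha_1-\alpha_0)$. By (\ref{eq:Omega}) and
(\ref{eq:Key}), $(y+2)\xi$ is in the image of $P(x)$. So is
$\bigl(P(y)-P(-2)\bigr)\xi$, because $y+2$ divides $P(y)-P(-2)$ and $y$
commutes with $x$. Therefore
$$
P(-2)\,F(\xi)=F\bigl(P(y)\xi\bigr)=0,
$$
and $F(\xi)=0$ since $P(-2)\neq0$.
\end{proof}

Consider the elements $E=\omega(C_1)\cdots\omega(C_g)$ and
$E'=\omega(C_1')\cdots\omega(C_g')$ of $\SSS(S)$.

\begin{lem}
\label{lem:Split}
For all $a$, $b\in\SSS(S)$,
$$
\br{bEa}=\br b\,\br{Ea}\quad\text{and}\quad\br{bE'a}=\br{bE'}\,\br a .
$$
\end{lem}

\begin{proof}
Push $bE$ into $H'=\Sigma\times[0,1]$, where $\Sigma$ is a planar disk with
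$g$ holes. Then $E$ is drawn by concentric circles close to the holes, $b$ is
drawn in the rest of $\Sigma$, and $a$ lies outside of $H'$. By linearity, we
can assume that $b$ is a diagram in $\Sigma$ without crossings.

Shrink $b$, by an isotopy of the disk with its holes filled in, into a small
disk away from the holes. This amounts to isotopies in $\Sigma$ and finitely
many passages of one strand across a hole and its surrounding circles. In an
annulus around that hole, such a passage exchanges $\omega(x)\alpha_0$ and
$\omega(x)\alpha_1$, so it preserves the bracket by Lemma~\ref{lem:Slide}. At
the end $b$ lies in a ball disjoint from $Ea$, and is still the same trivial
framed link of $S^3$. This proves the first equality. The second follows by
exchanging the roles of $H$ and $H'$.
\end{proof}

Using the two equalities of Lemma~\ref{lem:Split} in turn,
\begin{equation}
\label{eq:Factor}
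\br{bEE'a}=\br b\,\br{EE'}\,\br a=\kappa^g\,\br b\,\br a ,
\end{equation}
where $\kappa$ is the bracket of a Hopf link with $\omega$ on both components.
By Lemma~\ref{lem:Hopf},
$\kappa=\sum_{n=0}^{m-2}\Delta_n^2\,\omega(\lambda_n)$. By (\ref{eq:Roots})
and (\ref{eq:Omega}), each $\omega(\lambda_n)$ in this sum is $0$ unless
$\lambda_n=\delta$, in which case it equals $\sum_{k=0}^{m-2}\Delta_k^2$. The
$\Delta_n$ are real, $\Delta_0=1$ and $\lambda_0=\delta$, so $\kappa>0$. We
can therefore take $\Omega=\kappa^{-g}EE'$.

There remains the degenerate case $A^4=1$. Here the skein relation shows that
a crossing change multiplies the bracket by $A^2=\pm1$. Hence
$\br{L'\cup L}=A^{2\operatorname{lk}(L',L)}\br{L'}\br L$ for disjoint links
$L'$ and $L$, where $\operatorname{lk}$ is the linking number modulo $2$.
Define $E$ and $E'$ using $\omega=1+z/\delta$. For links $a$ and $b$, the
$2^g$ terms of $bE$ all have bracket $\br b$, and their underlying links
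represent each class $u'\in H_1(H';\Z/2)$ once. The same holds for $E'a$, with
the bracket $\br a$ and the classes $u\in H_1(H;\Z/2)$. Thus
$$
\br{bEE'a}=\br b\,\br a\sum_{u',u}A^{2\operatorname{lk}(u',u)}
=(3+A^2)^g\,\br b\,\br a ,
$$
and we take $\Omega=(3+A^2)^{-g}EE'$. Theorem~\ref{thm:Irred}, and with it
Theorem~\ref{thm:IrredIntro}, is now proved in all cases.
\end{proof}

\section{The classical shadow is trivial}

Suppose that $N$ is odd, and let $T_N$ be the Chebyshev polynomial determined
by $T_N(s+s^{-1})=s^N+s^{-N}$. By \cite{BWShadow}, a finite-dimensional
irreducible representation $\rho$ of $\SSS(S)$ determines a unique character
$r_\rho$ of a homomorphism $\pi_1(S)\to\SL(\C)$ such that
\begin{equation}
\label{eq:Shadow}
\rho\bigl(K^{T_N}\bigr)=-\Tr\,r_\rho(K)\,\Id
\end{equation}
for all framed knots $K\subset S\times[0,1]$. This is the definition of the
\emph{classical shadow} of~$\rho$. Theorem~\ref{thm:ShadowIntro} can be
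restated as follows.

\begin{thm}
For $N$ odd, the Witten-Reshetikhin-Turaev representation $\rho$ satisfies
$\Tr\,r_\rho(\gamma)=2$ for every $\gamma\in\pi_1(S)$.
\end{thm}

\begin{proof}
Represent the free homotopy class of $\gamma$ by a knot
$K\subset S\times[0,1]$, and take a generic planar projection of $K$ together
with spines of $H$ and $H'$. Changing some of the crossings of $K$ with itself
turns $K$ into an unknot of $S^3$. These changes are homotopies in the
complement of the two spines, and this complement can be compressed back into
$S\times[0,1]$. We can therefore assume that $K$ is unknotted in $S^3$, and we
give it framing $0$.

Apply both sides of (\ref{eq:Shadow}) to the vacuum and take brackets. This
gives
\[
-\Tr\,r_\rho(\gamma)=\br{K^{T_N}}=T_N(\delta)
=(-A^2)^N+(-A^2)^{-N}=-2 . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMV3man}
C. Blanchet, N. Habegger, G. Masbaum and P. Vogel,
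\emph{Three-manifold invariants derived from the Kauffman bracket},
Topology \textbf{31} (1992), 685--699.

\bibitem{BHMVTQFT}
C. Blanchet, N. Habegger, G. Masbaum and P. Vogel,
\emph{Topological quantum field theories derived from the Kauffman bracket},
Topology \textbf{34} (1995), 883--927.

\bibitem{BWShadow}
F. Bonahon and H. Wong,
\emph{Representations of the Kauffman bracket skein algebra I: invariants and
miraculous cancellations},
Invent. Math. \textbf{204} (2016), 195--243.

\bibitem{BW}
F. Bonahon and H. Wong,
\emph{The Witten-Reshetikhin-Turaev representation of the Kauffman bracket
skein algebra},
Proc. Amer. Math. Soc. \textbf{144} (2016), 2711--2724; arXiv:1309.0921.

\bibitem{CK}
B. Cooper and V. Krushkal,
\emph{Handle slides and localizations of categories}, arXiv:1110.2082.

\bibitem{GU}
R. Gelca and A. Uribe,
\emph{Quantum mechanics and non-abelian theta functions for the gauge group
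$SU(2)$}, arXiv:1007.2010.

\bibitem{Kauffman}
L. H. Kauffman,
\emph{State models and the Jones polynomial},
Topology \textbf{26} (1987), 395--407.

\bibitem{KS}
T. Koberda and R. Santharoubane,
\emph{Irreducibility of quantum representations of mapping class groups with
boundary},
Quantum Topol. \textbf{9} (2018), 633--641.

\bibitem{Le}
T. T. Q. L\^e,
\emph{On Kauffman bracket skein modules at roots of unity},
Algebr. Geom. Topol. \textbf{15} (2015), 1093--1117; arXiv:1312.3705.

\bibitem{LickorishMethod}
W. B. R. Lickorish,
\emph{The skein method for three-manifold invariants},
J. Knot Theory Ramifications \textbf{2} (1993), 171--194.

\bibitem{LickorishHandle}
W. B. R. Lickorish,
\emph{Skeins and handlebodies},
Pacific J. Math. \textbf{159} (1993), 337--349.

\bibitem{LickorishBook}
W. B. R. Lickorish,
\emph{An introduction to knot theory},
Graduate Texts in Mathematics, vol.~175, Springer, 1997.

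\bibitem{Marche}
J. March\'e,
\emph{Introduction to quantum representations of mapping class groups},
arXiv:1812.03888.

\bibitem{RT}
N. Reshetikhin and V. G. Turaev,
\emph{Invariants of $3$--manifolds via link polynomials and quantum groups},
Invent. Math. \textbf{103} (1991), 547--597.

\bibitem{RobertsChain}
J. Roberts,
\emph{Skein theory and Turaev-Viro invariants},
Topology \textbf{34} (1995), 771--787.

\bibitem{RobertsIrred}
J. Roberts,
\emph{Irreducibility of some quantum representations of mapping class groups},
J. Knot Theory Ramifications \textbf{10} (2001), 763--767.

\bibitem{Witten}
E. Witten,
\emph{Quantum field theory and the Jones polynomial},
Comm. Math. Phys. \textbf{121} (1989), 351--399.

\end{thebibliography}

\end{document}
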